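# Exact shortcuts and minimal times for a bright matter-wave soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-optimal protocols for changing the width of a bright soliton have been derived from a variational equation for the width. We study the same task in the one-dimensional Gross–Pitaevskii equation itself. In a static trap of frequency $\omega$, an explicit modulation of the interaction converts a sech soliton into one of any other width, with fidelity exactly one, in a time below $3\pi/(2\omega)$. No interaction control, however strong, does so in less than $\pi/(2\omega)$, and this constant is sharp. When the trap is also modulated within bounds, we obtain the minimal time in closed form for a range of bounds that covers every expansion ratio. The lower bounds follow from a rigidity property of the soliton's tails.

## I. Introduction

Bright solitons form in attractive Bose–Einstein condensates [1], and a Feshbach resonance allows their width to be changed during an experiment. Sudden changes excite the soliton [2], while slow ones expose it to losses. Shortcuts to adiabaticity [3] aim to reach the target without excitation in a short time.

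For solitons, shortcuts are usually designed within a variational approximation [4]. Huang, Zhang, Li and Chen [5] applied Pontryagin's principle to the variational width equation in a static trap and obtained a bang-bang protocol. It doubles a unit width in the time $7.0183$ when $\omega=0.01$. Their simulations of the Gross–Pitaevskii (GP) equation show that the soliton is distorted on the way. Recent work extends variational shortcuts to other solitons and to droplets, with fidelities assessed numerically [6].

Exact self-similar solutions are also known [7,8]. They give shortcuts when the trap and the interaction are varied together [9], and scaling protocols have been optimized in time [10]. In a static trap, however, one self-similar solution cannot join two different solitons at rest. Moreover, optimality among scaling protocols does not exclude faster evolutions in which the shape changes.

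In this article we replace the width equation of Ref. [5] by the GP equation and prove three results.

1. Interaction control alone gives an exact shortcut between any two widths in any confining static trap (Theorem 1).
2. Its duration is within a factor of three of the minimum over all controls, and equals the minimum when $\omega a_{\rm i}a_{\rm f}=2/\pi$, where $a_{\rm i},a_{\rm f}$ are the two widths (Theorem 3).
3. With bounded trap modulation, a bang-bang trap with a continuously differentiable interaction is time-optimal among all controls, under an explicit condition on the bounds (Theorem 4).

To our knowledge these results are new. The known ingredients are the lens transformation [7], the Fourier transform of sech, and a weighted estimate of Kenig, Ponce and Vega [11].

## II. Soliton dynamics

In the units of Ref. [5], with $\|\psi\|=1$ in $L^2(\mathbb R)$,

$$
i\psi_t=H(t)\psi+g(t)|\psi|^2\psi,\qquad H(t)=-\tfrac12\partial_x^2+\tfrac12u(t)x^2. \tag{1}
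$$

A static trap has curvature $u=\omega^2$. Let $Q_a(x)=(2a)^{-1/2}\operatorname{sech}(x/a)$, the stationary soliton for $u=0$ and $g=-2/a$. An *exact transfer* in time $\tau$ is a solution with

$$
\psi(0)=Q_{a_{\rm i}},\qquad \psi(\tau)=e^{i\sigma}Q_{a_{\rm f}},\qquad \sigma\in\mathbb R. \tag{2}
$$

These are the end states obtained by inserting the boundary conditions of Ref. [5] into its ansatz. Ground states of the trapped equation are treated in Sec. V. The time reversal $\psi(t)\mapsto\overline{\psi(\tau-t)}$ exchanges decompression and compression, so in formulas we take $\gamma=a_{\rm f}/a_{\rm i}>1$.

We allow any real $u\in L^\infty(0,\tau)$ and $g\in L^1(0,\tau)$. A solution is a distributional solution in $C([0,\tau];L^2)$ that is bounded in $\Sigma=\{f\in H^1:xf\in L^2\}$. For bounded controls, the standard Strichartz theory [12] gives a unique global solution. Its $L^4_tL^\infty_x$ norm, and hence by Gronwall's inequality its $\Sigma$ norm, is bounded in terms of $\tau$, the initial state and the control bounds. We will also use

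$$
|f(x)|^2\le 2\|f'\|\,\|f\|_{L^2(|x'|>|x|)}. \tag{3}
$$

Let $\ell$ be a positive solution of the classical equation

$$
\ddot\ell+u(t)\ell=0. \tag{4}
$$

The associated lens transformation [7] is

$$
f(t,x)=\ell^{-1/2}e^{i\dot\ell x^2/(2\ell)}\tilde f(s,y),\qquad y=x/\ell,\qquad ds=dt/\ell^2. \tag{5}
$$

It preserves the $L^2$ norm and turns $i\partial_t-H$ into $\ell^{-2}(i\partial_s+\frac12\partial_y^2)$. Equation (1) becomes the trap-free equation with coupling $g\ell$. Thus, for $g=-2/\ell$, it has the known solution [8]

$$
\Phi_\ell(t,x)=e^{i\dot\ell x^2/(2\ell)}Q_{\ell(t)}(x), \tag{6}
$$

up to a time-dependent global phase. We call this evolution a *soliton stage* along $\ell$.

Two solutions of Eq. (4) are attached to the boundary conditions:

$$
\ell_{\rm i}(0)=a_{\rm i},\quad \dot\ell_{\rm i}(0)=0;\qquad \ell_{\rm f}(\tau)=a_{\rm f},\quad \dot\ell_{\rm f}(\tau)=0. \tag{7}
$$

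## III. Exact shortcuts to adiabaticity

In a static trap, $\ell_{\rm i}=a_{\rm i}\cos\omega t$ and $\ell_{\rm f}=a_{\rm f}\cos\omega(\tau-t)$. A soliton stage cannot pass through a zero of $\ell$, where $g$ would diverge. Instead, we switch the interaction off and let the cloud pass through the focus. It arrives there on a different solution of the form (6).

**Lemma 1 (exchange).** Let $u=\omega^2$ and $0<\omega(t_2-t_1)<\pi$. Let $\ell,m$ solve Eq. (4) with

$$
\ell(t_1)>0,\qquad m(t_1)=0,\qquad \ell(t_2)=0,\qquad \ell\dot m-\dot\ell m=2/\pi.
$$

Then evolution with $g=0$ maps $\Phi_\ell(t_1)$ to $\Phi_m(t_2)$, up to a phase.

*Proof.* Put $A=\cos\omega(t_2-t_1)$ and $B=\omega^{-1}\sin\omega(t_2-t_1)>0$. The oscillator propagator has kernel

$$
(2\pi iB)^{-1/2}\exp\frac{i(Ax^2-2xx'+Ax'^2)}{2B}.
$$

Write $l=\ell(t_1)$. Since $0=\ell(t_2)=Al+B\dot\ell(t_1)$, the quadratic phase in $x'$ cancels the chirp of $\Phi_\ell(t_1)$. The remaining integral is

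$$
\int\operatorname{sech}(x'/l)\,e^{-ixx'/B}dx'=\pi l\operatorname{sech}\frac{\pi lx}{2B}.
$$

Up to a phase, the result is $e^{iAx^2/(2B)}Q_{2B/(\pi l)}(x)$. The Wronskian condition gives $\dot m(t_1)=2/(\pi l)$. Hence $m(t_2)=2B/(\pi l)$ and $\dot m(t_2)/m(t_2)=A/B$. ∎

**Theorem 1.** Let $u=\omega^2>0$.

(a) For every $\gamma>1$, put $\theta=\arccos(1/\gamma)$. The control

$$
g(t)=\begin{cases}
0,&0<\omega t<\pi/2,\\
-\pi\omega a_{\rm i}/\sin\omega t,&\pi/2<\omega t<\pi/2+\theta,\\
0,&\pi/2+\theta<\omega t<\pi,\\
-2/[a_{\rm f}\cos\omega(\tau-t)],&\pi<\omega t<\pi+\theta
\end{cases} \tag{8}
$$

gives an exact transfer in time $\tau=(\pi+\theta)/\omega$. If $\omega a_{\rm i}a_{\rm f}\le2/\pi$, then $-2/a_{\rm i}\le g\le0$.

(b) If $\omega a_{\rm i}a_{\rm f}\ge2/\pi$, put $\vartheta=\arccos[2/(\pi\omega a_{\rm i}a_{\rm f})]$. The control

$$
g(t)=\begin{cases}
-2/(a_{\rm i}\cos\omega t),&0<\omega t<\vartheta,\\
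0,&\vartheta<\omega t<\pi/2,\\
-2/[a_{\rm f}\cos\omega(\tau-t)],&\pi/2<\omega t<\pi/2+\vartheta
\end{cases} \tag{9}
$$

gives an exact transfer in time $\tau=(\pi/2+\vartheta)/\omega$.

*Proof.* (a) Let $m=2\sin(\omega t)/(\pi\omega a_{\rm i})$. The pair $(\ell_{\rm i},m)$ has Wronskian $2/\pi$, so the first interval is an exchange from $\ell_{\rm i}$ to $m$. The second interval is a soliton stage along $m$.

At $\omega t=\pi/2+\theta$ we have $\ell_{\rm f}=0$ and

$$
m\dot\ell_{\rm f}=\frac{2\cos\theta}{\pi\omega a_{\rm i}}\,\omega a_{\rm f}=\frac2\pi.
$$

Since $m$ vanishes at $\omega t=\pi$, the third interval is an exchange from $m$ to $\ell_{\rm f}$. The fourth is a soliton stage ending at $\Phi_{\ell_{\rm f}}(\tau)=Q_{a_{\rm f}}$. The largest values of $|g|$ in the two soliton stages are $\pi\omega a_{\rm f}$ and $2/a_{\rm i}$, which gives the stated range.

(b) Now $\ell_{\rm f}=a_{\rm f}\sin(\omega t-\vartheta)$, and the Wronskian of $(\ell_{\rm i},\ell_{\rm f})$ is $\omega a_{\rm i}a_{\rm f}\cos\vartheta=2/\pi$. The three intervals are a soliton stage, an exchange and a soliton stage. ∎

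Neither protocol uses repulsive interactions. Both require access to $g=0$, that is, an upper control bound $\delta\ge0$ in the notation of Ref. [5].

## IV. Time-optimal control

### A. Rigidity of the tails

Until a focus occurs, the trap alone determines whether an exact transfer is possible.

**Theorem 2.** Let $a_{\rm i},a_{\rm f}>0$ and $u\in L^\infty(0,\tau)$. Suppose that $\ell_{\rm i}$ and $\ell_{\rm f}$ are positive on $[0,\tau]$. An exact transfer exists for some $g\in L^1(0,\tau)$ if and only if $\ell_{\rm i}\equiv\ell_{\rm f}$.

We use the following result of Kenig, Ponce and Vega [11], also stated in Ref. [13]. The published form has a unit time interval, and rescaling gives the form below.

*There are constants $\varepsilon_0,C>0$ with this property. Let $r\in C([0,S];L^2)$ solve $ir_s+\frac12r_{yy}=Vr+h$, with $h\in L^1_sL^2_y$ and a complex potential satisfying $\int_0^S\|V\|_\infty ds\le\varepsilon_0$. Then, for every real $\lambda$ for which the right side is finite,*

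$$
\sup_s\|e^{\lambda y}r(s)\|\le C\Big(\|e^{\lambda y}r(0)\|+\|e^{\lambda y}r(S)\|+\int_0^S\|e^{\lambda y}h\|\,ds\Big). \tag{10}
$$

Our potentials are not small, but they satisfy $|V|\le M(s)/(1+|y|)$ with $M\in L^1$. For $\psi$ this follows from Eq. (3) and the bound in $\Sigma$. Choose $R$ so that $V\mathbf 1_{|y|>R}$ is small, and move $V\mathbf 1_{|y|\le R}\,r$ into $h$. Then Eq. (10) holds with an added term $C'e^{|\lambda|R}$, where $C'$ and $R$ do not depend on $\lambda$. We use it in this form.

*Proof of Theorem 2.* If $\ell_{\rm i}\equiv\ell_{\rm f}$, a single soliton stage gives the transfer. Conversely, suppose an exact transfer exists. We may assume one of two cases:

$$
\text{(A)}\quad\ell_{\rm i}(0)<\ell_{\rm f}(0),\qquad\qquad
\text{(B)}\quad\ell_{\rm i}(\tau)\le\ell_{\rm f}(\tau).
$$

Indeed, if (B) fails, time reversal produces (A). Tildes will denote the transformation (5) with $\ell=\ell_{\rm f}$, and $S$ is the final value of $s$. In particular,

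$$
\tilde\psi(S,y)=e^{i\sigma}2^{-1/2}\operatorname{sech}y.
$$

*Step 1: exponential decay.* Both end states decay exponentially. Apply Eq. (10) with $h=0$ and small $\lambda$ of either sign, and then use Eq. (3). For some $\kappa>0$,

$$
|\tilde\psi(s,y)|^2\le Ce^{-\kappa|y|}\qquad(0\le s\le S). \tag{11}
$$

*Step 2: removal of the initial tail.* In case (A), put $W=0$. In case (B), choose $n$ with $(2n+3)\min_t(\ell_{\rm f}/\ell_{\rm i})>2$. Take a smooth $\eta$ equal to $0$ for $x\le0$ and to $1$ for $x\ge1$, and put

$$
W(t,x)=\eta(x)\,e^{i\dot\ell_{\rm i}x^2/(2\ell_{\rm i})}\sum_{j=0}^nc_j(t)\,e^{-(2j+1)x/\ell_{\rm i}}. \tag{12}
$$

The coefficients are defined by $c_j(0)=(-1)^j\sqrt{2/a_{\rm i}}$ and

$$
i\dot c_j+\left[\frac{(2j+1)^2}{2\ell_{\rm i}^2}+\frac{i\dot\ell_{\rm i}}{2\ell_{\rm i}}\right]c_j
=g\sum_{p+q+l=j-1}c_pc_q\bar c_l. \tag{13}
$$

The right side involves only lower indices. Thus the system has bounded, absolutely continuous solutions for every $g\in L^1$.

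By Eq. (4), the operator $i\partial_t-H$ multiplies $\exp[i\dot\ell_{\rm i}x^2/(2\ell_{\rm i})-(2j+1)x/\ell_{\rm i}]$ by the bracket in Eq. (13). Therefore all exponentials with $j\le n$ cancel, for $x\ge1$, in

$$
h=g|W|^2W-(i\partial_t-H)W.
$$

It follows that

$$
|h|\le C(1+|g|)\,\mathbf 1_{x\ge0}\,e^{-(2n+3)x/\ell_{\rm i}}.
$$

The values $c_j(0)$ are the coefficients of the expansion of $Q_{a_{\rm i}}$ for $x>0$. Hence $\psi(0)-W(0)=O(e^{-(2n+3)x/a_{\rm i}})$ as $x\to+\infty$.

In either case, $r=\psi-W$ satisfies

$$
(i\partial_t-H)r=Vr+h,\qquad |V|\le C|g|(|\psi|^2+|W|^2),
$$

with $h=0$ in case (A). After the lens transformation it satisfies $i\tilde r_s+\frac12\tilde r_{yy}=V_1\tilde r+h_1$. Decreasing $\kappa$ if necessary, we have the following three properties.

- $|V_1|\le M(s)e^{-\kappa|y|}$ with $M\in L^1$, by Eqs. (11) and (12).
- For some $\lambda_1>1$, $e^{\lambda_1y}\tilde r(0)\in L^2$ and $e^{\lambda_1y}h_1\in L^1_sL^2_y$. In case (B) this follows from the choice of $n$. In case (A), $\tilde\psi(0)$ already decays at the rate $\ell_{\rm f}(0)/\ell_{\rm i}(0)>1$.
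- $e^{\lambda y}\tilde r(S)\in L^2$ for $0\le\lambda<1$. In case (B) this uses $\ell_{\rm f}(\tau)/\ell_{\rm i}(\tau)\ge1$.

*Step 3: analytic continuation.* Equation (10) gives $\sup_s\|e^{\lambda y}\tilde r(s)\|<\infty$ for $0\le\lambda<1$. Multiplication by $V_1$ improves the decay. Thus $N=V_1\tilde r+h_1$ satisfies $e^{\lambda y}N\in L^1_sL^2_y$ for

$$
0\le\lambda<\lambda_2:=\min(1+\kappa,\lambda_1),\qquad\lambda_2>1.
$$

Let a hat denote the transform $\int e^{-iky}(\cdot)\,dy$ in the lens variables. Duhamel's formula reads

$$
\hat r(S,k)=e^{-ik^2S/2}\hat r(0,k)-i\int_0^Se^{-ik^2(S-s)/2}\hat N(s,k)\,ds. \tag{14}
$$

All the transforms are holomorphic near the real axis, by Eq. (11). The right side is holomorphic throughout $0\le\operatorname{Im}k<\lambda_2$. Hence $\hat r(S,\cdot)$ continues holomorphically to this strip, which contains $k=i$.

*Step 4: the pole.* The function

$$
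\hat\psi(S,k)=e^{i\sigma}2^{-1/2}\pi\operatorname{sech}(\pi k/2)
$$

has a pole at $k=i$. This excludes case (A), where $r=\psi$. In case (B), the pole must be shared by $\hat W(S,k)$.

Apart from an entire function, $\hat W(S,k)$ is a linear combination of

$$
\int_{y_0}^\infty e^{i\alpha y^2/2-\zeta_jy}\,dy,\qquad \zeta_j=\frac{2j+1}{L}+ik,
$$

where $y_0=1/a_{\rm f}$, $L=\ell_{\rm i}(\tau)/a_{\rm f}\le1$ and $\alpha=a_{\rm f}^2\dot\ell_{\rm i}(\tau)/\ell_{\rm i}(\tau)$.

Suppose $\alpha\ne0$. For real $\zeta_j>0$, rotate the half-line about $y_0$ through the angle $(\pi/4)\operatorname{sgn}\alpha$. The integrand then has Gaussian decay, so the integral extends to an entire function of $\zeta_j$. No pole is possible, and therefore $\alpha=0$.

The only possible poles are now $k=i(2j+1)/L$. Since $L\le1$, a pole at $i$ forces $L=1$. Thus $\ell_{\rm i}(\tau)=a_{\rm f}$ and $\dot\ell_{\rm i}(\tau)=0$, which means $\ell_{\rm i}\equiv\ell_{\rm f}$. ∎

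### B. Interaction control in a static trap

Let $\tau_*$ be the infimum of the durations of exact transfers over all integrable $g$.

**Theorem 3.** Let $u$ be constant and $\gamma>1$. If $u\le0$, no exact transfer exists in any finite time. If $u=\omega^2>0$, then

$$
\frac{\pi}{2\omega}\le\tau_*\le\frac{\pi+\arccos(1/\gamma)}{\omega}<\frac{3\pi}{2\omega}. \tag{15}
$$

If $\omega a_{\rm i}a_{\rm f}=2/\pi$, then $\tau_*=\pi/(2\omega)$, and this time is attained.

*Proof.* For $u\le0$, the functions $\ell_{\rm i},\ell_{\rm f}$ are always positive and are distinct. For $u=\omega^2$ and $0<\tau<\pi/(2\omega)$, they are positive and $\dot\ell_{\rm i}(\tau)\ne0$. Theorem 2 excludes a transfer in both situations. The upper bound is Theorem 1(a), and the equality case is Theorem 1(b) with $\vartheta=0$. ∎

For the parameters of Ref. [5], namely $a_{\rm i}=1$, $a_{\rm f}=2$ and $\omega=0.01$, this gives $157<\tau_*<419$. No choice of $g$ completes the transfer in the variational time $7.0183$. Enlarging the control bounds cannot drive the exact time to zero.

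A stronger trap, applied only during the transfer, is much faster. For $\omega=2/(\pi a_{\rm i}a_{\rm f})$ the optimal time is $\pi^2a_{\rm i}a_{\rm f}/4$. For the same two widths this is $\pi^2/2\approx4.93$.

### C. Bang-bang trap with a smooth interaction

Now allow $-\Omega_-^2\le u(t)\le\Omega_+^2$, with $\Omega_\pm>0$, and let $\tau_*$ be the infimum over both controls. Define

$$
b=\sqrt{\frac{\Omega_-^2+\gamma^2\Omega_+^2}{\Omega_-^2+\Omega_+^2}},\qquad
t_1=\frac{\operatorname{arccosh}b}{\Omega_-},\qquad
\tau_s=t_1+\frac{\arccos(b/\gamma)}{\Omega_+}. \tag{16}
$$

Consider the scaling protocol $g=-2/\ell$ with

$$
(u,\ell)=\begin{cases}
(-\Omega_-^2,\ a_{\rm i}\cosh\Omega_-t),&0<t<t_1,\\
(\Omega_+^2,\ a_{\rm f}\cos\Omega_+(\tau_s-t)),&t_1<t<\tau_s.
\end{cases} \tag{17}
$$

The two expressions for $\ell$ agree at $t_1$. Their derivatives also agree, because $\Omega_-^2(b^2-1)=\Omega_+^2(\gamma^2-b^2)$. This is therefore an exact transfer. The interaction is continuously differentiable and increases from $-2/a_{\rm i}$ to $-2/a_{\rm f}$.

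Protocols of this type are familiar [9,10]. The new statement is that no other GP evolution is faster.

**Theorem 4.** For all bounds,

$$
\min\{\tau_s,\pi/(2\Omega_+)\}\le\tau_*\le\tau_s.
$$

If $\tau_s<\pi/(2\Omega_+)$, then $\tau_*=\tau_s$, and the optimal trap control is unique almost everywhere and given by Eq. (17). This condition holds whenever $\Omega_-\ge\gamma\Omega_+$.

*Proof.* Consider an exact transfer with $\tau<\pi/(2\Omega_+)$. Sturm comparison shows that $\ell_{\rm i}$ and $\ell_{\rm f}$ are positive. By Theorem 2 they coincide. Their logarithmic derivative $\beta$ satisfies

$$
\dot\beta=-u-\beta^2,\qquad\beta(0)=\beta(\tau)=0,\qquad\int_0^\tau\beta\,dt=\ln\gamma.
$$

Comparison forward from $0$ and backward from $\tau$ gives

$$
\beta(t)\le\min\{\Omega_-\tanh\Omega_-t,\ \Omega_+\tan\Omega_+(\tau-t)\}. \tag{18}
$$

Let $\Lambda(\tau)$ be the integral of the right side over $[0,\tau]$. Define it for all $\tau$ by reading the tangent as $+\infty$ when its argument is at least $\pi/2$. The function $\Lambda$ is strictly increasing.

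Protocol (17) attains equality in Eq. (18), so $\Lambda(\tau_s)=\ln\gamma\le\Lambda(\tau)$. Hence $\tau\ge\tau_s$. If $\tau=\tau_s$, equality holds throughout Eq. (18), and this determines $u=-\dot\beta-\beta^2$.

Finally, $\Omega_-\ge\gamma\Omega_+$ implies $b^2-1<1$. Therefore

$$
\Omega_+t_1\le\frac{\Omega_+}{\Omega_-}\sqrt{b^2-1}<\frac1\gamma<\arcsin\frac b\gamma,
$$

which gives $\Omega_+\tau_s<\pi/2$. ∎

For example, $\gamma=2$ and $\Omega_-=2\Omega_+$ give $\tau_*\approx1.24/\Omega_+$. Some restriction on the bounds is necessary. If $\Omega_+a_{\rm i}a_{\rm f}=2/\pi$, Theorem 1(b) gives a transfer in time $\pi/(2\Omega_+)$, whereas $\tau_s\to\infty$ as $\gamma\to\infty$ at fixed $\Omega_\pm$.

## V. Discussion

We now consider imperfect transfers and other end states. As in Ref. [5], the fidelity $F$ is the squared overlap with the target.

**Proposition 1 (fidelities near one).** Restrict $u$ and $g$ to closed bounded intervals. If no exact transfer exists in time at most $T$, then $\sup F<1$ over all admissible protocols of duration at most $T$. Consequently, the least time needed for $F\ge1-\varepsilon$ converges, as $\varepsilon\to0$, to the exact minimal time for those bounds.

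*Proof.* Suppose $F\to1$ along a sequence, and extend its controls admissibly to $[0,T]$. The solutions are uniformly bounded in $\Sigma$, and their time derivatives are bounded in the dual of $\Sigma$. The embedding $\Sigma\subset L^2\cap L^\infty$ is compact.

By the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T];L^2\cap L^\infty)$. We may also assume that the durations converge and that the controls converge weak-$*$ to admissible controls. The limit solves Eq. (1) and has $F=1$, a contradiction. ∎

**Proposition 2 (stability).** Let the initial and target states be normalized, even, and within $L^2$ distance $d$ of $Q_{a_{\rm i}}$ and $Q_{a_{\rm f}}$. Protocols (8), (9) and (17) then give $1-F\le Cd^2$, with $C$ independent of the widths and frequencies.

*Proof.* It suffices to consider small $d$. Exchanges and lens transformations are unitary. In lens variables, every soliton stage is the same autonomous cubic equation near $Q_1$.

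By Theorem 1.1 of Mizumachi and Pelinovsky [14], a solution starting within small $L^2$ distance $d$ of $Q_1$ stays within $Cd$ of the family $e^{i\sigma}Q_1(\cdot-y_0)$ for all time. Evenness gives $\|Q_1(\cdot-y_0)-Q_1(\cdot+y_0)\|\le2Cd$, so $y_0=O(d)$. Each protocol has at most two soliton stages. The final distance, up to a phase, is therefore $O(d)$. ∎

The simulations of Ref. [5] use ground states of the trapped equation, which are close to sech profiles in a weak trap. Proposition 2 applies to them. The lower bound also holds for these states.

**Proposition 3 (trapped ground states).** Let $u=\omega^2>0$, and let $\varphi_{\rm i},\varphi_{\rm f}$ be positive normalized ground states for couplings $g_{\rm i}<g_{\rm f}\le0$. No integrable $g$ maps $\varphi_{\rm i}$ to $e^{i\sigma}\varphi_{\rm f}$ in a time $\tau<\pi/(2\omega)$.

*Proof.* Rescale to $\omega=1$. Put $I=\frac12\int\varphi^4$. Using each ground state as a trial state for the other coupling gives $E_{\rm i}<E_{\rm f}$ for the energies and $I_{\rm i}\ge I_{\rm f}$. The chemical potentials $\mu=E+gI$ thus satisfy $\mu_{\rm i}<\mu_{\rm f}$. The Liouville–Green asymptotics [15] for $\varphi''=(x^2-2\mu+2g\varphi^2)\varphi$ give

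$$
\varphi(x)\sim c_\pm|x|^{\mu-1/2}e^{-x^2/2}\quad(x\to\pm\infty),\qquad c_\pm>0. \tag{19}
$$

Suppose a transfer exists. We first obtain Gaussian decay from exponential weights, as in Ref. [13]. Use the lens $\ell=\cos(t-\tau/2)\le1$. Since $\cos^2(\tau/2)>1/2$, both transformed end states are $O(e^{-\nu y^2/2})$ with $\nu=9/20$. Equation (10) gives $\|e^{\lambda y}\tilde\psi(s)\|\le Ce^{\lambda^2/(2\nu)}$ for all $\lambda$. Taking $\lambda=\pm\nu\rho$ and using Eq. (3), we obtain

$$
\|\psi(t)\|_{L^2(|x|>\rho)}\le Ce^{-\nu\rho^2/2},\qquad
\int_{|x|>\rho}|\psi|^3dx\le Ce^{-9\rho^2/16}. \tag{20}
$$

For $z>0$, set

$$
w=ze^{i(\tau-2t)},\qquad q=\frac{1-w}{1+w},\qquad
\chi_z=e^{-it/2}(1+w)^{-1/2}e^{qx^2/2}.
$$

Direct differentiation gives $\partial_t\chi_z=iH\chi_z$. For $z>1$ this Gaussian decays, so

$$
\int\chi_z(\tau)\psi(\tau)\,dx-\int\chi_z(0)\psi(0)\,dx
=-i\int_0^\tau g\int\chi_z|\psi|^2\psi\,dx\,dt. \tag{21}
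$$

Since $|\tau-2t|<\pi/2$, we have $\operatorname{Re}q<1$ for all $z>0$. By Eqs. (19) and (20), both sides are analytic for $z>0$, so the identity holds there. Because $9/16>1/2$, the right side is also holomorphic near $z=0$.

At the two endpoints, $1-q\sim2ze^{\pm i\tau}$ as $z\downarrow0$, within a closed sector of the right half-plane. For large fixed $n$, Eq. (19) and the gamma integral give

$$
\int x^{2n}e^{qx^2/2}\varphi\,dx\sim C_n(1-q)^{-n-\mu/2-1/4},\qquad C_n\ne0.
$$

The $n$th $z$-derivatives of the two terms on the left of Eq. (21) are therefore asymptotic to nonzero multiples of $z^{-n-\mu_{\rm f}/2-1/4}$ and $z^{-n-\mu_{\rm i}/2-1/4}$. The exponents differ, so the difference is unbounded. This contradicts holomorphy at $z=0$. ∎

These bounds concern fidelity equal to or approaching one. Proposition 1 gives no numerical value for the fidelity gap, and a fast variational protocol can remain useful at a fixed tolerance.

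## VI. Conclusion

In the one-dimensional GP equation with a static harmonic potential, interaction control can exactly change the width of a sech soliton if and only if the potential is confining. The minimal time then lies between one quarter and three quarters of a trap period, and the lower value is attained when $\omega a_{\rm i}a_{\rm f}=2/\pi$. With trap modulation, Eq. (16) is the exact minimal time whenever it is shorter than $\pi/(2\Omega_+)$.

We have not determined the minimal time within the interval (15) for general parameters. Nor have we decided whether exact transfers exist with strictly attractive controls, or between trapped ground states at longer times.
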